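\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bp}{\boldsymbol{\varphi}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}

\begin{document}

\title[Euler-Riesz Equations for All Adiabatic Exponents]{Global Finite-Energy Solutions of the Spherically Symmetric Euler-Riesz Equations for All Adiabatic Exponents up to the Manev Singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct global finite-energy entropy solutions of the compressible Euler-Riesz equations in $\R^n$, $n\ge2$, with large spherically symmetric data, for every Riesz exponent $\alpha\in(-1,n-1]$. In the repulsive case, and in the attractive case with $\alpha\le0$, every adiabatic exponent $\gamma>1$ is allowed. This answers a question of Carrillo, Charles, Chen, and Yuan. It also includes the Manev potential $\alpha=n-1$, whose force is a singular integral. In the remaining attractive cases, we assume only the coercivity conditions given by the Hardy-Littlewood-Sobolev inequality, down to and including the energy-critical exponent. Above that exponent, arbitrary data generate a solution that exists until it collapses. Nonexistence results show that the critical mass is sharp and that, for $\alpha\ge2$, the lower bound on $\gamma$ is sharp as well. The range $\alpha\in(n-1,n)$ remains open.
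\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The compressible Euler-Riesz equations (CEREs) for a gas of density $\rho\ge0$ and momentum $\M$ in $\R^n$, $n\ge2$, are
\begin{equation}\label{ER}
\begin{cases}
\partial_t\rho+\nabla\cdot\M=0,\\[1mm]
\partial_t\M+\nabla\cdot\Big(\dfrac{\M\otimes\M}{\rho}\Big)+\nabla p+\kappa\rho\nabla\W_\alpha=0,
\end{cases}
\qquad (\rho,\M)|_{t=0}=(\rho_0,\M_0).
\end{equation}
The pressure is $p=a_0\rho^\gamma$, with $\gamma>1$ and $a_0=\frac{(\gamma-1)^2}{4\gamma}$. The potential is $\W_\alpha=\Phi_\alpha*\rho$, where $\alpha\in(-1,n)$ and
\[
\Phi_\alpha(x)=-\frac{|x|^{-\alpha}}{\alpha}\quad(\alpha\ne0),\qquad \Phi_0(x)=\log|x|.
\]
The interaction is attractive for $\kappa=1$ and repulsive for $\kappa=-1$. The value $\alpha=n-2$ gives the Euler-Poisson equations. The value $\alpha=n-1$ gives the Manev potential, for which $\nabla\W_\alpha$ is a multiple of the Riesz transform of $\rho$.

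Classical solutions of CEREs can break down in finite time (Choi-Jeong \cite{CJ}), so large data call for weak solutions. For the Euler equations without force, these are obtained by compensated compactness. We refer to Lions-Perthame-Tadmor \cite{LPT} and Lions-Perthame-Souganidis \cite{LPS} for bounded solutions, and to LeFloch-Westdickenberg \cite{LW} and Chen-Perepelitsa \cite{CP,CP2} for finite-energy solutions. Chen-He-Wang-Yuan \cite{CHWY} constructed spherically symmetric solutions of the Euler-Poisson equations. Cheng-Cheng-Lin \cite{CCL} then related the admissible data for gaseous stars to the Lane-Emden solutions.

The closest work to ours is that of Carrillo-Charles-Chen-Yuan \cite[Theorem 2.4]{CCCY}. They obtained global spherically symmetric finite-energy solutions of CEREs for $\alpha\in(-1,n-1)$ under the conditions
\begin{equation}\label{old}
\gamma>\frac1{n-1-\alpha},\qquad \gamma\ge\frac{3n}{3n-2(1+\alpha)}.
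\end{equation}
The second condition is waived if $\alpha=n-2$, or if $\kappa=-1$ and $\alpha<n-2$. They also assume coercivity of the energy when $\kappa=1$, and $\rho_0\in L^{\frac{2n}{2n-\alpha}}$ when $\kappa=-1$. The first bound in \eqref{old} tends to infinity as $\alpha\to n-1$. The repulsive case with $\alpha\in(n-2,n-1)$ and unrestricted $\gamma$ is posed as open in \cite[Remark 3.7]{CCCY}. The same authors later treated general pressure laws in \cite{CCCY2}, again for $\alpha<n-1$. We know of no earlier large-data existence theorem for weak solutions with $\alpha=n-1$.

In this paper we remove both conditions in \eqref{old} and the extra integrability of $\rho_0$, and we reach $\alpha=n-1$. For example, let $n=3$ and $\alpha=\frac32$. Then \eqref{old} requires $\gamma\ge\frac94$. We allow arbitrary data for $\gamma>1$ in the repulsive case and for $\gamma>\frac32$ in the attractive case. Our solutions also satisfy a family of entropy inequalities.

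There are three main points. First, the second condition in \eqref{old} comes from the Bresch-Desjardins estimate for the Navier-Stokes approximation. We avoid that estimate by truncating the kernel and adding an artificial viscosity, similar to that of \cite{CP2}, which is much smaller than the truncation scale.

Second, the first condition in \eqref{old} comes from bounding the force pointwise by the energy. We use only its $L^2$ boundedness and a commutator estimate. Since $\gamma+1>2$, the force is then absorbed in the space-time estimate for $\rho^{\gamma+1}$ known from \cite{LW,CP}.

Third, the framework of \cite{CP} requires a bound on $\rho|u|^3$, where $u$ is the velocity. For small $\gamma$, the force is too singular for the usual proof of this bound. We estimate only $\rho|u|^{2+\mu}$ for some $\mu>0$, and recover the cubic moment of the Young measure from Tartar's commutation relation.

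We do not treat $\alpha\in(n-1,n)$. There the force is an operator of positive order applied to $\rho$, and we cannot control its contribution to the entropy production. We also make no claim about the inviscid limit of the Navier-Stokes-Riesz equations.

The paper is arranged as follows. In \S\ref{S2}, we state the results and define the approximate solutions. Their uniform estimates are derived in \S\ref{S3}, and global existence is proved in \S\ref{S4}. Collapse and nonexistence are treated in \S\ref{S5}. Appendix \ref{AA} states the results that we quote, and Appendix \ref{AB} constructs the approximate solutions.

\section{Main Theorems and Approximate Solutions}\label{S2}

\subsection{Finite-energy solutions and entropy pairs}
Integrals with no indicated measure are taken over $\R^n$ with respect to Lebesgue measure. We write $r=|x|$ and
\[
K=\int\frac{|\M|^2}{2\rho},\qquad I=\frac{a_0}{\gamma-1}\int\rho^\gamma,\qquad J=\frac12\iint\Phi_\alpha(x-y)\rho(x)\rho(y).
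\]
The total energy is $E=K+I+\kappa J$. For $\alpha>0$ we put $P=-J\ge0$. Let $g(r)$ equal $1$, $\log(e+r)$, or $(1+r)^{-\alpha}$, according as $\alpha>0$, $\alpha=0$, or $\alpha<0$, and set
\[
\mathcal N=K+I+\int g\rho+\iint|\Phi_\alpha(x-y)|\rho(x)\rho(y).
\]
A pair $(\rho,\M)$ has \emph{finite energy} if $\rho\ge0$, $\M=0$ on $\{\rho=0\}$, and $\mathcal N<\infty$. The initial data always have finite energy and mass $M>0$. The initial values of $K,I,E$ are denoted by $K_0,I_0,E_0$.

We write the force in the usual symmetrized form
\[
\mathcal B(\rho,\bp)=\frac12\iint\nabla\Phi_\alpha(x-y)\cdot\big(\bp(x)-\bp(y)\big)\rho(x)\rho(y).
\]
For bounded Lipschitz $\bp$, the integrand is at most $C(1+|\Phi_\alpha(x-y)|)\rho(x)\rho(y)$ in absolute value.

\begin{definition}\label{def}
A measurable pair $(\rho,\M)$ is a \emph{finite-energy solution} of \eqref{ER} on $[0,T_*)$ if the following hold.
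\begin{enumerate}
\item[(a)] It has finite energy for a.e.\ $t$, and $\mathcal N\in L^\infty(0,T)$ for all $T<T_*$.
\item[(b)] For a.e.\ $t$, $\int\rho(t)=M$ and $E(t)\le E_0$.
\item[(c)] For all $\zeta\in C^1_c([0,T_*)\times\R^n)$,
\[
\int_0^{T_*}\!\!\int(\rho\zeta_t+\M\cdot\nabla\zeta)\dd t+\int\rho_0\zeta(0)=0.
\]
\item[(d)] For all $\bp\in C^1_c([0,T_*)\times\R^n;\R^n)$,
\[
\int_0^{T_*}\!\!\int\Big(\M\cdot\bp_t+\frac{\M\otimes\M}{\rho}:\nabla\bp+p\,\nabla\cdot\bp\Big)\dd t+\int\M_0\cdot\bp(0)=\kappa\int_0^{T_*}\!\mathcal B(\rho,\bp)\dd t.
\]
\end{enumerate}
It is \emph{global} if $T_*=\infty$, and \emph{spherically symmetric} if $\rho=\rho(t,r)$ and $\M=m(t,r)\frac xr$.
\end{definition}

\begin{remark}
For the solutions constructed below, $\rho\nabla\W_\alpha$ is integrable away from the origin. Moreover, $\mathcal B(\rho,\bp)$ equals $\int\rho\nabla\W_\alpha\cdot\bp$, taken as an improper integral at the origin; see \S\ref{S4}. The definition in \cite{CCCY} also lists the bounds $\W_\alpha\in L^\infty_tL^{2n/\alpha}_x$ and $\nabla\W_\alpha\in L^\infty_tL^{2n/(\alpha+2)}_x$, with local versions for $\alpha\le0$. As in \cite[Corollary 3.6]{CCCY}, these follow from (a) if $\alpha\le n-2$ or $\gamma\ge\frac{2n}{2n-\alpha}$. This covers every case of \cite{CCCY} and every attractive case of our existence theorems. We do not assert the bound on $\nabla\W_\alpha$ in the other cases.
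\end{remark}

Let $u=m/\rho$, $\theta=\frac{\gamma-1}2$, and $\lambda=\frac{3-\gamma}{2(\gamma-1)}$. Let $\omega$ be the probability measure on $(-1,1)$ proportional to $(1-s^2)^\lambda\dd s$. With $v=u+\rho^\theta s$, the weak entropy pairs of the one-dimensional Euler equations are \cite{LPT}
\[
\eta^\psi=\rho\int\psi(v)\dd\omega(s),\qquad q^\psi=\rho\int(u+\theta\rho^\theta s)\psi(v)\dd\omega(s).
\]
We regard them as functions of $(\rho,m)$ and put $h^\psi=m\eta^\psi_\rho+\frac{m^2}\rho\eta^\psi_m-q^\psi$. These functions and $\rho\eta^\psi_m$ are set to zero at the vacuum.

\subsection{Main results}
For $\alpha>0$, set $\tau=\frac{\alpha}{n(\gamma-1)}$ and $\sigma=2-\gamma\tau$. Then $\sigma\ge0$ exactly when $\gamma\ge\frac{2n}{2n-\alpha}$. In that case, let $B$ be the best constant in the inequality
\begin{equation}\label{HLS}
P(\rho)\le B\Big(\int\rho\Big)^{\sigma}I(\rho)^\tau\qquad(\rho\ge0),
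\end{equation}
which follows from the Hardy-Littlewood-Sobolev (HLS) inequality and interpolation. If $\tau=1$, that is, if $\gamma=\frac{n+\alpha}n$, we put $M_{\rm c}=B^{-1/\sigma}$. If $\tau>1$, the function $f(s)=s-BM^\sigma s^\tau$ has its maximum $E_*$ at $I_*$, where
\[
I_*=(\tau BM^\sigma)^{-\frac1{\tau-1}},\qquad E_*=\Big(1-\frac1\tau\Big)I_*.
\]

\begin{theorem}[Global Existence]\label{main}
Let $n\ge2$, $\alpha\in(-1,n-1]$, and $\gamma>1$. Let $(\rho_0,\M_0)$ be spherically symmetric with finite energy. If both $\kappa=1$ and $\alpha>0$, assume one of the following:
\begin{enumerate}
\item[(i)] $\gamma>\frac{n+\alpha}n$;
\item[(ii)] $\gamma=\frac{n+\alpha}n$ and $M<M_{\rm c}$;
\item[(iii)] $\frac{2n}{2n-\alpha}\le\gamma<\frac{n+\alpha}n$, $E_0<E_*$, and $I_0<I_*$.
\end{enumerate}
Then \eqref{ER} has a global spherically symmetric finite-energy solution. For all $T,d>0$, the functions $\rho^{\gamma+1}$ and $\rho|\nabla\W_\alpha|$ are integrable on $(0,T)\times\{|x|>d\}$. For every convex $\psi$ with $\psi'$ and $\psi''$ bounded,
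\begin{equation}\label{entineq}
\partial_t\eta^\psi+r^{1-n}\partial_r(r^{n-1}q^\psi)+\frac{n-1}rh^\psi+\kappa\rho\,\eta^\psi_m\,\partial_r\W_\alpha\le0
\end{equation}
in the sense of distributions in $\{t>0,\ r>0\}$.
\end{theorem}

Above the energy-critical exponent, collapse is the only obstruction to global existence.

\begin{theorem}[Existence until Collapse]\label{local}
Let $\kappa=1$, $\alpha\in(0,n-1]$, and $\gamma>\frac{2n}{2n-\alpha}$. For all spherically symmetric finite-energy data, there is a spherically symmetric finite-energy solution on some interval $[0,T_*)$, $0<T_*\le\infty$, which satisfies \eqref{entineq} there. If $T_*<\infty$, then $P(t)\to\infty$ and $I(t)\to\infty$ as $t\uparrow T_*$ outside a null set.
\end{theorem}

The next theorem makes no symmetry assumption on the solutions.

\begin{theorem}[Sharpness]\label{sharp}
Let $\kappa=1$ and $\alpha\in(0,n)$.
\begin{enumerate}
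\item[(a)] Let $\gamma=\frac{n+\alpha}n$. There are bounded, compactly supported, spherically symmetric data with $M=M_{\rm c}$ that admit no global finite-energy solution.
\item[(b)] Let $\alpha\ge2$, $\gamma\le\frac{n+\alpha}n$, and $\int|x|^2\rho_0<\infty$. There is no global finite-energy solution if $E_0<0$. There is none either if $\frac{2n}{2n-\alpha}<\gamma<\frac{n+\alpha}n$, $E_0<E_*$, and $I_0\ge I_*$.
\item[(c)] Let $\alpha\ge2$ and $\gamma<\frac{2n}{2n-\alpha}$. There are smooth, compactly supported, spherically symmetric data with arbitrarily small $\mathcal N$ that admit no global finite-energy solution.
\end{enumerate}
\end{theorem}

\begin{remark}
Up to normalization, the mass condition of \cite{CCCY} in case (iii) is $E_0<E_*$. The proof there also uses $I_0<I_*$, which is automatic if $E_0$ is read as $K_0+I_0$, as in \cite{CHWY}. Theorem \ref{sharp}(b) shows that this second condition cannot be dropped. For the Euler-Poisson equations, the endpoint of (iii) is $\gamma=\frac{2n}{n+2}$. It lies in the range left open in \cite[Remark 2.4]{CHWY}.
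\end{remark}

\subsection{The approximate problem}
Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $0<\delta\le\frac12$, define a smooth bounded radial kernel $\Phi^\delta$ by
\[
\nabla\Phi^\delta(z)=\chi(|z|/\delta)\big(1-\chi(\delta|z|)\big)\nabla\Phi_\alpha(z).
\]
We normalize it by $\Phi^\delta(\infty)=0$ if $\alpha>0$, and by $\Phi^\delta=\Phi_\alpha$ on $|z|=1$ if $\alpha\le0$. Put $\Phi^0=\Phi_\alpha$, and define $J^\delta,P^\delta,E^\delta$ with $\Phi^\delta$ in place of $\Phi_\alpha$. Then $\Phi^\delta\to\Phi_\alpha$ off the origin. If $\alpha>0$, then $0\le-\Phi^\delta\uparrow-\Phi_\alpha$ as $\delta\downarrow0$. If $\alpha\le0$, then
\begin{equation}\label{negker}
|\Phi^\delta(x-y)|\le C\big(g(|x|)+g(|y|)\big)+\log_+\frac1{|x-y|}.
\end{equation}

Let $A=|\mathbb S^{n-1}|r^{n-1}$ and $\Delta w=A^{-1}(Aw_r)_r$. On $a<r<b$ we solve
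\begin{equation}\label{app}
\begin{cases}
\rho_t+A^{-1}(Am)_r=\eps\Delta\rho,\\
m_t+A^{-1}(A\rho u^2)_r+p_r=\eps\Delta m+\rho F,\qquad F=-\kappa(\Phi^\delta*\rho)_r,\\
\rho_r=m=0\quad\text{at }r=a,b.
\end{cases}
\end{equation}
All functions of the solution, including its derivatives, are extended by zero outside $(a,b)$.

Let $\psi'$ be Lipschitz. Since $\omega$ has an integrable density, $\eta=\eta^\psi$ is $C^2$ for $\rho>0$. Smooth solutions of \eqref{app} with $\rho>0$ therefore satisfy
\begin{equation}\label{ent}
\eta_t+A^{-1}(Aq)_r+\frac{n-1}rh=\eps\Delta\eta-\eps D^\psi+\rho F\eta_m,
\end{equation}
where $D^\psi$ is the Hessian of $\eta$ evaluated on $(\rho_r,m_r)$. Let $\mathrm d\tilde\omega=\frac{1-s^2}{2(\lambda+1)}\dd\omega$, so that $\int s\,w(s)\dd\omega=\int w'(s)\dd\tilde\omega$. Direct differentiation gives $\eta_m=\int\psi'(v)\dd\omega$ and
\begin{align}
q&=u\eta+\theta\rho^\gamma\int\psi'(v)\dd\tilde\omega,\label{q}\\
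h&=\theta\rho^{1+\theta}\int s\big(u\psi'(v)-\psi(v)\big)\dd\omega=\theta\rho^\gamma\int\big(u\psi''(v)-\psi'(v)\big)\dd\tilde\omega,\label{h}\\
D^\psi&=\rho\int\psi''(v)\big(u_r+s(\rho^\theta)_r\big)^2\dd\omega+\theta(\theta+1)\rho^{\gamma-2}\rho_r^2\int\psi''(v)\dd\tilde\omega.\notag
\end{align}
The choice $\psi(v)=v^2/2$ gives $h=0$ and
\[
\eta^*=\frac{\rho u^2}2+\frac{a_0\rho^\gamma}{\gamma-1},\qquad D^*=\rho u_r^2+\theta^2\rho^{\gamma-2}\rho_r^2.
\]
Hence $|D^\psi|\le\|\psi''\|_\infty D^*$, and $D^\psi\ge0$ for convex $\psi$. With $\D=\int D^*$, the boundary conditions give
\begin{equation}\label{KI}
\ddt(K+I)+\eps\D=\int mF.
\end{equation}

\begin{lemma}[Approximate Solutions]\label{approx}
For each $\delta$, there are $a,\eps\in(0,\delta)$, $b\ge1/\delta$, and a solution $(\rho^\delta,m^\delta)$ of \eqref{app} on $[0,1/\delta]$ with the following properties.
\begin{enumerate}
\item[(a)] It is continuous in $t$ with values in $H^1(a,b)$, smooth for $t>0$, and has positive density and mass $M$.
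\item[(b)] As $\delta\to0$, $\rho^\delta(0)\to\rho_0$ in $L^1(g\dd x)\cap L^\gamma$, $m^\delta(0)\to m_0$ in $L^1$, and $E^\delta(0)\to E_0$.
\item[(c)] It satisfies $(|u|+\rho^\theta)^3\le b$ and
\begin{gather}
\eps\int_0^{1/\delta}\big(1+\|\rho\|_\infty^2\big)\dd t\le\delta,\label{small}\\
E^\delta(t)+\eps\int_0^t\D\dd t'\le E^\delta(0)+\delta.\label{energy}
\end{gather}
\end{enumerate}
\end{lemma}

The proof is given in Appendix \ref{AB}.

\section{Uniform Estimates}\label{S3}

In this section, $(\rho,m)=(\rho^\delta,m^\delta)$ and $\alpha\in(-1,n-1]$. The parameter $\delta$ is small, and $C$ does not depend on it.

\subsection{Estimates on the non-local force}
For $0<d\le1$ and $0\le\delta\le\frac12$, split
\[
\nabla\Phi^\delta=k^\delta+l^\delta,\qquad k^\delta(z)=\big(1-\chi(2|z|/d)\big)\nabla\Phi^\delta(z).
\]
Then $k^\delta$ is supported in $|z|\le d$, and $|l^\delta|\le C_d$. For $1<\beta<\infty$ and $w\in L^\beta$,
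\begin{equation}\label{CZ}
\|k^\delta*w\|_\beta\le C_\beta\|w\|_\beta,\qquad k^\delta*w\to k^0*w\quad\text{in }L^\beta\text{ as }\delta\to0.
\end{equation}
For $\alpha<n-1$, this is Young's inequality. For $\alpha=n-1$, the kernel $k^\delta$ is $z|z|^{-n-1}$ times a radial profile of total variation at most $2$. It is thus a superposition of truncated Riesz kernels, and \eqref{CZ} follows from Theorem \ref{tools}(a).

\begin{lemma}[Force Estimates]\label{force}
Let $\zeta$ be Lipschitz with $0\le\zeta\le1$. Then
\begin{align}
\int\zeta^2\rho|F|&\le C_\zeta\Big(1+\int\zeta^2\rho^2+\iint|\Phi^\delta(x-y)|\rho(x)\rho(y)\Big),\label{F1}\\
\int_{|x|>2d}\rho|F|^\gamma&\le C_d\Big(1+\int_{|x|>d}\rho^{\gamma+1}\Big).\label{F2}
\end{align}
\end{lemma}

\begin{proof}
The far part $l^\delta*\rho$ is bounded by $C_dM$. Estimate \eqref{F2} then follows from H\"older's inequality and \eqref{CZ} with $\beta=\gamma+1$. For \eqref{F1}, take $d=1$ and write
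\[
\zeta\,(k^\delta*\rho)(x)=k^\delta*(\zeta\rho)(x)+\int k^\delta(x-y)\big(\zeta(x)-\zeta(y)\big)\rho(y)\dd y.
\]
Take absolute values, multiply by $\zeta\rho$, and integrate. The first term is controlled by \eqref{CZ} with $\beta=2$. For the second, we use $|z||k^\delta(z)|\le C(1+|\Phi^\delta(z)|)$. This is clear for $\alpha\le0$. For $\alpha>0$ and $|z|\le1$, it follows from
\[
|\Phi^\delta(z)|\ge\int_{|z|}^{2|z|}s^{-\alpha-1}\chi(s/\delta)\dd s\ge c|z|^{-\alpha}\chi(|z|/\delta).\qedhere
\]
\end{proof}

\subsection{Energy estimates}
For $L\ge1$, let $g_L=\chi(r/L)g$. This function is nondecreasing and vanishes near $r=a$. Integrating the viscous term by parts therefore produces only a nonpositive boundary term, and
\begin{equation}\label{tail}
\ddt\int g_L\rho=\int g_L'(m-\eps\rho_r)\le\|g_L'\|_\infty\int|m|+\eps M\|\Delta g_L\|_\infty\le c_L(1+K).
\end{equation}
Here $c_L\to0$ as $L\to\infty$, because $\alpha>-1$.

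\begin{lemma}[Energy Bounds]\label{bounds}
Under the hypotheses of Theorem \ref{main}, for every $T>0$,
\begin{equation}\label{H}
\sup_{t\le T}\Big(K+I+\int g\rho+\iint|\Phi^\delta(x-y)|\rho(x)\rho(y)\Big)+\eps\int_0^T\D\dd t\le C.
\end{equation}
In case {\rm(iii)}, we also have $I(t)<I_*$.
\end{lemma}

\begin{proof}
Let $\alpha>0$. If $\kappa=-1$, all terms in \eqref{energy} are nonnegative. If $\kappa=1$, then $P^\delta\le P$ and \eqref{HLS} give
\[
K+I-BM^\sigma I^\tau+\eps\int_0^t\D\dd t'\le E_0+o(1).
\]
This suffices in case (i), where $\tau<1$, and in case (ii), where $\tau=1$ and $BM^\sigma<1$. In case (iii), it shows that $I(t)\ne I_*$ for small $\delta$. Since $I(0)<I_*$, continuity gives $I(t)<I_*$.

Let $\alpha\le0$. By \eqref{negker} and \eqref{tail} with $L=1$,
\[
\iint|\Phi^\delta|\rho\rho\le C\Big(I^{1/\gamma}+\int g\rho\Big),\qquad \int g\rho\le C+C\int_0^tK\dd t'.
\]
Insert these bounds in \eqref{energy} and apply Gr\"onwall's inequality.
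\end{proof}

In the rest of this section, we assume \eqref{H} instead of the hypotheses of Theorem \ref{main}.

\subsection{Higher integrability}

\begin{lemma}[Density]\label{dens}
For every $d\in(0,1)$,
\[
\int_0^T\!\!\int_{|x|>d}\big(\rho^{\gamma+1}+\rho|F|^\gamma\big)\dd t\le C.
\]
\end{lemma}

\begin{proof}
Let $\zeta=\chi(2r/d)$, $\phi=\zeta^2/A$, and $X(t,r)=\int_r^b\rho A\dd r'\in[0,M]$. Then
\[
X_r=-A\rho,\qquad X_t=A(m-\eps\rho_r).
\]
The functions $\phi,\phi',A\phi',\Delta\phi$ are bounded, and $\phi X$ vanishes at both endpoints. Multiply the momentum equation by $\phi X$ and integrate. The terms $\zeta^2m^2$ cancel, and $\rho m_r-m\rho_r=\rho^2u_r$. We obtain
\begin{align*}
\int\zeta^2\rho p={}&-\ddt\int\phi Xm+\int X\Big(\phi'\rho u^2+\frac{(\zeta^2)'}Ap\Big)+\int\phi X\rho F\\
&+\eps\int\zeta^2\rho^2u_r+\eps\int m\big(X\Delta\phi-A\phi'\rho\big).
\end{align*}
The last term comes from integrating $-\eps\int\phi'Xm_r$ by parts.

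Integrate over $(0,T)$. The first two terms on the right are bounded by \eqref{H}. The second line is at most $C\eps(1+\|\rho\|_\infty^2+\D)$, whose time integral is bounded by \eqref{small} and \eqref{H}. Since $\phi X\le C\zeta^2$, estimate \eqref{F1} gives
\[
\int_0^T\!\!\int\zeta^2\rho^{\gamma+1}\dd t\le C+C\int_0^T\!\!\int\zeta^2\rho^2\dd t.
\]
Because $\gamma>1$, we have $C\rho^2\le\frac12\rho^{\gamma+1}+C'\rho$. This proves the bound on $\rho^{\gamma+1}$ for every $d$. The other bound follows from \eqref{F2}.
\end{proof}

\begin{lemma}[Velocity]\label{vel}
Let $\mu=\min\{1,2-\frac2\gamma\}$. For $0<d<1<R$,
\[
\int_0^T\!\!\int_{d<|x|<R}\big(\rho|u|^{2+\mu}+\rho^{\gamma+\mu\theta}\big)\dd t\le C.
\]
\end{lemma}

\begin{proof} The proof has three steps.

\smallskip
1. Let $\psi$ be the odd function with $\psi'(v)=\min\{|v|,|v|^\mu\}$. Then $|\psi''|\le1$ and $v\psi''\le\psi'$. Also,
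\[
|\eta|\le\eta^*,\qquad|D^\psi|\le D^*,\qquad|\eta_m|\le(|u|+\rho^\theta)^\mu.
\]
For $u,y\ge0$, we have $\psi(u+y)+\psi(u-y)=\int_{y-u}^{y+u}\psi'(v)\dd v\ge\psi(u)$. Since $\omega$ is even, this gives $u\eta\ge\frac12\rho u\psi(u)$, for either sign of $u$. In the last integral of \eqref{q}, keep only those $s$ with $|s|\ge\frac12$ and $su\ge0$. We find
\begin{equation}\label{qlow}
q\ge\tfrac12\rho u\psi(u)+c\rho^\gamma\psi'(\rho^\theta)\ge0,\qquad \rho|u|^{2+\mu}+\rho^{\gamma+\mu\theta}\le C(q+\rho).
\end{equation}
Lemma \ref{approx}(c) gives $q\le Cb\rho$.

\smallskip
2. We claim that $h\le C(\rho+\rho^{\gamma+1})$. If $\gamma\ge2$, then $\psi'(v)=|v|$, and \eqref{h} and Jensen's inequality give
\[
h\le\theta\rho^\gamma\int(|u|-|v|)\dd\tilde\omega\le0.
\]
If $\gamma<2$, then $u\psi''(v)-\psi'(v)\le-\rho^\theta s\psi''(v)\le\rho^\theta$. Hence $h\le C\rho^{\gamma+\theta}$, which proves the claim since $\theta<1$.

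Since $\frac2{2-\mu}\le\gamma$, Young's inequality also gives
\[
\rho|F\eta_m|\le\rho(|u|+\rho^\theta)^2+\rho|F|^{\frac2{2-\mu}}\le C\big(\eta^*+\rho+\rho|F|^\gamma\big).
\]

\smallskip
3. Let $\phi_0$ be smooth and nondecreasing, zero for $r\le d/2$, and one for $r\ge2R$, with $\phi_0'>0$ on $[d,R]$. For $b>8R$, put $\phi=\phi_0(r)(1-\chi(4r/b))$. Then $\phi'\ge\phi_0'-C/b$ and $|\Delta\phi|\le C$. Multiplying \eqref{ent} by $\phi$ and integrating, we get
\[
\int\phi'q=\ddt\int\phi\eta+\int\phi\,\frac{n-1}rh-\eps\int\eta\Delta\phi+\eps\int\phi D^\psi-\int\phi\rho F\eta_m.
\]
By Step 2, \eqref{H}, and Lemma \ref{dens}, the time integral of the right side is bounded above. Moreover, $b^{-1}\int q\le CM$. Thus $\int_0^T\!\int\phi_0'q\dd t\le C$, and \eqref{qlow} finishes the proof.
\end{proof}

\subsection{The viscous terms}
The following treatment of small densities follows the idea of \cite{LPS}.

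\begin{lemma}\label{visc}
For every $R>0$,
\[
\eps\int_0^T\!\!\int_{|x|<R}\big((1+\rho^\theta)|\rho_r|+\rho|u_r|\big)\dd t\longrightarrow0\qquad\text{as }\delta\to0.
\]
\end{lemma}

\begin{proof}
Since $\rho^\theta|\rho_r|+\rho|u_r|\le C\sqrt{\rho D^*}$, these two terms contribute $O(\sqrt\eps)$. For fixed $\ell>0$, so does $|\rho_r|$ on $\{\rho\ge\ell\}$. Let $G''(\rho)=e^{-\rho/\ell}$ with $G(0)=G'(0)=0$. Then $0\le G\le\ell\rho$ and $\rho G''\le\ell$, so
\[
\ddt\int G(\rho)=\int G''\rho_r(m-\eps\rho_r)\le-\frac\eps2\int G''\rho_r^2+\frac{\ell K}\eps.
\]
Therefore $\eps^2\int_0^T\!\int_{\{\rho<\ell\}}\rho_r^2\dd t\le C\ell$, and the set $\{\rho<\ell\}$ contributes at most $C_R\sqrt\ell$. Let $\delta\to0$ and then $\ell\to0$.
\end{proof}

\section{Global Solutions of the Euler-Riesz Equations}\label{S4}

Suppose that, along a sequence $\delta\to0$, estimate \eqref{H} holds for every $T<T_*$. We pass to subsequences without relabeling. The subscript ``loc'' refers to compact subsets of $[0,T_*)\times(0,\infty)$ in the variables $(t,r)$.

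Let $j^\delta=\sqrt{\rho^\delta}u^\delta$. The sequence $(\rho^\delta,j^\delta)$ is bounded in $L^2_{\rm loc}$, so it generates a Young measure $\nu_{t,r}$ on $[0,\infty)\times\R$. We write $\langle\cdot\rangle$ for its averages. The function $\rho|u|^{2+\mu}=|j|^{2+\mu}\rho^{-\mu/2}$ is lower semicontinuous if it is set to $0$ at $(0,0)$ and to $+\infty$ at the other points of $\{\rho=0\}$. Lemmas \ref{dens} and \ref{vel} therefore give
\begin{equation}\label{mom}
\big\langle\rho^{\gamma+1}+\rho^{\gamma+\mu\theta}+\rho|u|^{2+\mu}\big\rangle<\infty\qquad\text{for a.e. }(t,r).
\end{equation}
In particular, $\nu_{t,r}$ gives no mass to $\{\rho=0,\ j\ne0\}$.

\begin{lemma}[Commutation Relation]\label{tartar}
For a.e.\ $(t,r)$ and all $\psi_1,\psi_2\in C_c(\R)$,
\begin{equation}\label{comm}
\langle\eta^{\psi_1}q^{\psi_2}-\eta^{\psi_2}q^{\psi_1}\rangle=\langle\eta^{\psi_1}\rangle\langle q^{\psi_2}\rangle-\langle\eta^{\psi_2}\rangle\langle q^{\psi_1}\rangle.
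\end{equation}
\end{lemma}

\begin{proof}
Write $u+\theta\rho^\theta s=v+(\theta-1)\rho^\theta s$. For $\rho\ge1$, an interval of length $C\rho^{-\theta}$ has $\omega$-measure $O(\rho^{-\theta\min\{1,1+\lambda\}})$. Since $1-\theta\lambda=\frac{\gamma+1}4$, it follows that
\begin{equation}\label{growth}
|\eta^\psi|+|q^\psi|\le C\|\psi\|_\infty\big(\rho+\rho^{\frac{\gamma+1}4}\big),
\end{equation}
where $C$ depends on the support of $\psi$. Thus $\eta^\psi$ and $q^\psi$ are continuous functions of $(\rho,j)$. Along the sequence, they are bounded in $L^\beta_{\rm loc}$ with $\beta=\min\{\gamma+1,4\}>2$.

For $\psi\in C_c^\infty$, equation \eqref{ent} reads
\[
\eta_t+q_r=(\eps\eta_r)_r+\frac{n-1}r(\eps\eta_r-q-h)-\eps D^\psi+\rho F\eta_m.
\]
We have $|\eta_r|\le C((1+\rho^\theta)|\rho_r|+\rho|u_r|)$, so $\eps\eta_r\to0$ in $L^1_{\rm loc}$ by Lemma \ref{visc}. Also $|q|+|h|\le C(\rho+\eta^*)$ and $|\eta_m|\le C$. By \eqref{H} and Lemma \ref{dens}, all terms on the right except the first are bounded in $L^1_{\rm loc}$. Hence $\eta_t+q_r$ is relatively compact in $W^{-1,1}$ on interior rectangles.

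Theorem \ref{tools}(b) now gives \eqref{comm} a.e.\ for a countable dense family of smooth functions. By \eqref{mom} and \eqref{growth}, it extends to all of $C_c(\R)$.
\end{proof}

If $\gamma\ge2$, then $\mu=1$, and \eqref{mom} contains the moments required by the reduction theorem. If $\gamma<2$, then $\langle\rho^{\gamma+\theta}\rangle<\infty$ since $\theta<1$. The next lemma supplies the missing moment.

\begin{lemma}[Recovery of the Cubic Moment]\label{cubic}
Let $\gamma<2$. If a probability measure satisfies \eqref{mom} and \eqref{comm}, then $\langle\rho|u|^3\rangle<\infty$.
\end{lemma}

\begin{proof}
We may assume that the measure is not concentrated on the vacuum. Choose $0\le\psi_0\in C_c$ whose pair $(\eta_0,q_0)$ satisfies $\langle\eta_0\rangle>0$. Let $(\eta_L,q_L)$ be the pair generated by $\psi_L(v)=v|v|(1-\chi(|v|/L))^3$. Then
\[
\eta_0q_L-q_0\eta_L=\theta\rho^{2+\theta}\iint(s-s_0)\psi_0(u+\rho^\theta s_0)\psi_L(u+\rho^\theta s)\dd\omega(s_0)\dd\omega(s).
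\]
Where the integrand is nonzero, $|\psi_L(u+\rho^\theta s)|\le C(1+\rho^{2\theta})$. Since $\lambda>0$, the density of $\omega$ is bounded, so $\int\psi_0(u+\rho^\theta s_0)\dd\omega\le C\min\{1,\rho^{-\theta}\}$. As $2+2\theta=\gamma+1$, we obtain
\[
|\eta_0q_L-q_0\eta_L|\le C(1+\rho^{\gamma+1})\qquad\text{uniformly in }L.
\]
Also $|\eta_L|\le2\eta^*$. Hence \eqref{comm} gives $\sup_L\langle q_L\rangle<\infty$.

On the other hand, $|\psi_L'(v)|\le C(v\psi_L(v))^{1/3}$ and $\tilde\omega\le C\omega$. By Young's inequality,
\[
q_L=\rho\int v\psi_L(v)\dd\omega+(\theta-1)\rho^\gamma\int\psi_L'(v)\dd\tilde\omega\ge\frac\rho2\int v\psi_L(v)\dd\omega-C\rho^{\gamma+\theta}.
\]
Fatou's lemma yields $\langle\rho\int|v|^3\dd\omega\rangle<\infty$. Finally, $\int|v|^3\dd\omega\ge|u|^3$ by Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{bounds}, we may take $T_*=\infty$. The proof has five steps.

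\smallskip
1. \emph{Strong convergence.} By Theorem \ref{tools}(c), $\nu_{t,r}$ is a point mass for a.e.\ $(t,r)$. Thus $(\rho^\delta,j^\delta)\to(\rho,j)$ a.e., and $j=0$ where $\rho=0$. Set $m=\sqrt\rho\,j$. Lemma \ref{dens} gives $\rho^\delta\to\rho$ in $L^\beta_{\rm loc}$ for $\beta<\gamma+1$. For every $L>0$,
\[
(j^\delta)^2\le L^2\rho^\delta+L^{-\mu}\rho^\delta|u^\delta|^{2+\mu}.
\]
By Lemma \ref{vel}, $(j^\delta)^2$ is therefore locally equi-integrable, and $j^\delta\to j$ in $L^2_{\rm loc}$.

The $L^\gamma$ bound excludes concentration of mass, and \eqref{tail} controls the tails of $g\rho^\delta$. Consequently, for a.e.\ $t$,
\begin{equation}\label{conv}
\rho^\delta(t)\to\rho(t)\quad\text{in }L^1(g\dd x)\cap L^\beta(\R^n),\qquad1\le\beta<\gamma.
\end{equation}
So the mass is conserved. Definition \ref{def}(a) follows from Fatou's lemma.

\smallskip
2. \emph{The force.} On a given compact set, use the splitting of \S\ref{S3} with $d$ smaller than the distance of the set from $r=0$. The near part converges in $L^2$, by \eqref{CZ} and the convergence of $\rho^\delta$ in $L^2_{\rm loc}$. The far part converges boundedly a.e., by \eqref{conv}. Hence
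\begin{equation}\label{Fconv}
F^\delta\to-\kappa\partial_r\W_\alpha\qquad\text{in }L^2_{\rm loc}.
\end{equation}
The integrability assertions of the theorem follow from Lemma \ref{dens} and Fatou's lemma. If $\bp$ is supported away from the origin, then for a.e.\ $t$,
\begin{equation}\label{sym}
\int\rho\nabla\W_\alpha\cdot\bp=\mathcal B(\rho,\bp).
\end{equation}
Indeed, this holds for the odd kernel $\nabla\Phi^\delta$ by Fubini's theorem. We let $\delta\to0$ with $\rho$ fixed, using \eqref{CZ} on the left and dominated convergence on the right.

\smallskip
3. \emph{The equations.} The mass flux $m^\delta-\eps\rho^\delta_r$ vanishes at $r=a,b$. The sequence $m^\delta$ converges a.e.\ and is bounded in $L^\infty(0,T;L^{\frac{2\gamma}{\gamma+1}}(\R^n))$. Together with Lemma \ref{visc}, this gives Definition \ref{def}(c) for all test functions.

Next let $\bp=\varphi(t,r)\frac xr$, where $\varphi\in C^\infty_c([0,\infty)\times(0,\infty))$. The viscous term $\eps\int m^\delta\Delta\varphi$ tends to zero. Steps 1 and 2 give Definition \ref{def}(d) for such $\bp$, and by density also for $\varphi\in C^1_c$.

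For general $\bp$, no term in (d) changes if $\bp$ is replaced by its average $\bar\bp(t,x)=\int_{O(n)}Q^{-1}\bp(t,Qx)\dd Q$. This field is radial and vanishes at $x=0$. Thus the fields $\chi(|x|/d)\bar\bp$ are uniformly Lipschitz. As $d\to0$, they converge to $\bar\bp$ together with their derivatives at every $x\ne0$. Dominated convergence gives (d). In the same way, \eqref{sym} gives
\[
\mathcal B(\rho,\bp)=\lim_{d\to0}\int\chi(|x|/d)\rho\nabla\W_\alpha\cdot\bp.
\]

\smallskip
4. \emph{The energy inequality.} Fix a time at which \eqref{conv} holds and $(\rho^\delta,j^\delta)$ converges a.e. By Fatou's lemma, $K$ and $I$ are lower semicontinuous along the sequence, and so is $P^\delta$ when $\alpha>0$. In view of \eqref{energy}, this settles the case $\kappa=-1$, $\alpha>0$.

Suppose that $\alpha\le0$, or that $\alpha>0$ and $\gamma>\frac{2n}{2n-\alpha}$. By \eqref{negker} or by the HLS inequality, the quadratic forms $J^\delta$ are uniformly bounded on $L^1(g\dd x)\cap L^\beta$ for some $\beta<\gamma$. So \eqref{conv} and dominated convergence give
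\begin{equation}\label{Jconv}
J^\delta(\rho^\delta(t))\to J(\rho(t)),
\end{equation}
and again $E(t)\le E_0$.

It remains to treat $\kappa=1$ and $\gamma=\frac{2n}{2n-\alpha}$, for which $\sigma=0$. The functions $w^\delta=|\rho^\delta-\rho|$ tend to zero a.e.\ and weakly in $L^\gamma$. The Brezis-Lieb lemma \cite{BL} and the fact that $\Phi_\alpha*\rho\in(L^\gamma)^*$ give
\[
I(\rho^\delta)=I(\rho)+I(w^\delta)+o(1),\qquad P^\delta(\rho^\delta)\le P(\rho+w^\delta)=P(\rho)+P(w^\delta)+o(1).
\]
By Lemma \ref{bounds}, $I(w^\delta)\le I_*+o(1)$. Hence $I(w^\delta)-P(w^\delta)\ge f(I(w^\delta))\ge0$ for small $\delta$. Thus $\liminf\big(I(\rho^\delta)-P^\delta(\rho^\delta)\big)\ge I(\rho)-P(\rho)$, and $E(t)\le E_0$.

\smallskip
5. \emph{The entropy inequalities.} Let $\psi$ be convex with $\psi'$ and $\psi''$ bounded. Then
\[
|\eta|+|q|+|h|\le C(\rho+\eta^*),\qquad|\rho\eta_m|\le C\rho.
\]
By Step 1, the functions $\eta,q,h$ converge in $L^1_{\rm loc}$, and $\rho\eta_m$ converges in $L^2_{\rm loc}$. We drop the term $-\eps D^\psi\le0$ from \eqref{ent} and use \eqref{Fconv}. This gives \eqref{entineq}.
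\end{proof}

\section{Collapse and Sharpness in the Attractive Case}\label{S5}

Throughout this section, $\kappa=1$ and $\alpha>0$. If $\gamma>\frac{2n}{2n-\alpha}$, then for every $Z>0$,
\begin{equation}\label{unif}
\sup\Big\{P(\rho)-P^\ell(\rho):\ \int\rho=M,\ I(\rho)\le Z\Big\}\longrightarrow0\qquad\text{as }\ell\to0.
\end{equation}
To see this, choose $\alpha'\in(\alpha,n)$ with $\frac{2n}{2n-\alpha'}\le\gamma$. Then $0\le\Phi^\ell-\Phi_\alpha\le C\ell^{\alpha'-\alpha}|z|^{-\alpha'}+C\ell^\alpha$, and the HLS inequality applies.

\begin{proof}[Proof of Theorem \ref{local}]
Let $S^\delta=K+I$ for the approximate solution. By \eqref{energy}, we have $S^\delta\le E_0+1+P^\delta$ for small $\delta$. By \eqref{HLS} and \eqref{energy}, a uniform bound for $S^\delta$ on $[0,T]$ implies \eqref{H}.

\smallskip
1. Given $Z>0$, put $Z'=Z+|E_0|+BM^\sigma Z^\tau+4$. We claim that there is $t_Z>0$ with the following property for small $\delta$: if $S^\delta(t_0)\le Z$, then $S^\delta<Z'$ on $[t_0,t_0+t_Z]\cap[0,1/\delta]$.

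By \eqref{unif}, choose $\ell$ such that $P-P^\ell\le1$ whenever $I\le Z'$. The continuity equation and \eqref{Frho} below, applied to the kernel $\Phi^\ell$, give
\[
\Big|\ddt P^\ell(\rho^\delta)\Big|\le C_\ell\big(M+K+\eps\|\rho^\delta\|_\infty\big).
\]
As long as $S^\delta\le Z'$, estimate \eqref{small} shows that $P^\ell$ changes by at most $C_\ell((M+Z')t_Z+\delta)$. This is at most $1$ for small $t_Z$ and $\delta$. Then $P^\delta(t)\le P^\ell(t_0)+2\le BM^\sigma Z^\tau+2$, so $S^\delta(t)<Z'$. The claim follows by continuity.

\smallskip
2. Choose a sequence $\delta\to0$ along which $\sup_{[0,T]}S^\delta$ has a limit in $[0,\infty]$ for every rational $T>0$. Let $T_*$ be the supremum of those $T$ for which the limit is finite. Step 1 gives $T_*>0$. The argument of \S\ref{S4} yields a solution on $[0,T_*)$, and \eqref{Jconv} holds for a.e.\ $t$.

Suppose that $T_*<\infty$, and that $P(\rho(t_i))$ is bounded along a sequence $t_i\uparrow T_*$ of times at which \eqref{Jconv} holds. Then there is $Z$, independent of $i$, such that $S^\delta(t_i)\le Z$ for all small $\delta$ in the subsequence. Choose $i$ with $t_i+t_Z>T_*$. Step 1 then contradicts the definition of $T_*$. Hence $P\to\infty$, and $I\to\infty$ by \eqref{HLS}.
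\end{proof}

The last proof uses the classical virial method; compare \cite{Sid,CJ,CCL}. The data in part (a) are those of a homologous collapse of Goldreich-Weber type \cite{GW}. Part (b) uses the potential-well argument of Payne-Sattinger \cite{PS}.

\begin{proof}[Proof of Theorem \ref{sharp}]
Suppose that a global solution exists, and let $V=\frac12\int|x|^2\rho$. Put $\zeta_R=1-\chi(|x|/R)$. Test the continuity equation with $\frac12|x|^2\zeta_R^2$, whose gradient is bounded by $C|x|\zeta_R$. Gr\"onwall's inequality shows that $V$ is locally bounded. Test the momentum equation with $x\zeta_R$, and let $R\to\infty$ in both identities. We find that $V\in W^{2,\infty}_{\rm loc}([0,\infty))$, that $V$ and $V'$ take the initial values given by the data, and that
\begin{equation}\label{vir}
V'=\int x\cdot\M,\qquad V''=2K+\frac\alpha\tau I-\alpha P.
\end{equation}
Since the mass is $M$ and $I$ is locally bounded, $V(t)>0$ for all $t$.

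\smallskip
(a) By Theorem \ref{tools}(d), there is a bounded, compactly supported, radial $\rho_0$ of mass $M_{\rm c}$ with $I(\rho_0)=P(\rho_0)$. Take $\M_0=-x\rho_0$ and set $y=\sqrt V$. Then $V(0)=E_0$ and $y'(0)=-\sqrt{E_0}$.

By \eqref{HLS}, $0\le I-P\le E_0-K$. By the Cauchy-Schwarz inequality, $(y')^2\le K\le E_0$. With $\bar\alpha=\max\{2,\alpha\}$, identity \eqref{vir} gives
\[
2yy''+2(y')^2\le2K+\bar\alpha(E_0-K)\le\bar\alpha E_0-(\bar\alpha-2)(y')^2.
\]
Thus $w=y'+\sqrt{E_0}\ge0$ satisfies $w'\le\bar\alpha\sqrt{E_0}\,w/y$ and $w(0)=0$. It follows that $w\equiv0$ and $y=\sqrt{E_0}\,(1-t)$. This contradicts $V(1)>0$.

\smallskip
(b) Since $\alpha\ge2$ and $\tau\ge1$, identity \eqref{vir} gives
\[
V''\le\alpha\Big(E_0-\big(1-\tfrac1\tau\big)I\Big).
\]
If $E_0<0$, then $V$ eventually becomes negative, which is impossible.

Consider the second case. Since $\Phi^\ell\in C_c^\infty$, the continuity equation shows that $P^\ell(\rho(t))$ is locally Lipschitz in $t$, after a change on a null set. By \eqref{unif}, $P(\rho(t))$ then has a continuous representative with initial value $P(\rho_0)$. By \eqref{HLS} and the energy inequality, this representative satisfies $P\le BM^\sigma(E_0+P)^\tau$.

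The value $P_*=BM^\sigma I_*^\tau=I_*-E_*$ is never taken, because $E_0+P_*<I_*$. Initially $P\ge I_0-E_0>P_*$. Hence $P>P_*$ at all times, and $I>I_*$ a.e.\ by \eqref{HLS}. So $V''\le\alpha(E_0-E_*)<0$, which is again impossible.

\smallskip
(c) Fix a radial $0\le\bar\rho\in C_c^\infty$ of mass one, and let $\epsilon>0$. Take $\M_0=0$ and $\rho_0=M\ell^{-n}\bar\rho(x/\ell)$, where $\ell^\alpha=M^2/\epsilon$. Then
\[
P(\rho_0)=\epsilon P(\bar\rho),\qquad I_0=\epsilon^{1/\tau}M^{-\sigma/\tau}I(\bar\rho).
\]
Here $\sigma<0$, so $I_0\to0$ as $M\to0$. Taking $\epsilon$ small and then $M$ small, we make $\mathcal N$ small and $E_0<0$. Part (b) applies.
\end{proof}

\appendix

\section{Singular Integrals and Compensated Compactness}\label{AA}

\begin{theorem}\label{tools}
The following results are known.
\begin{enumerate}
\item[(a)] {\rm(\cite[Chapter II]{Stein})} For $1<\beta<\infty$, the convolutions with $z|z|^{-n-1}\mathbf 1_{\{|z|>s\}}$ are bounded on $L^\beta(\R^n)$ uniformly in $s>0$. They converge strongly as $s\to0$.
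\item[(b)] {\rm(Conti-Dolzmann-M\"uller \cite{CDM})} Let $Y_i\rightharpoonup Y$ and $Z_i\rightharpoonup Z$ in $L^2(\Omega;\R^2)$, where $\Omega\subset\R^2$ is a bounded Lipschitz domain. Suppose that $Y_i\cdot Z_i$ is equi-integrable, and that $\operatorname{div}Y_i$ and $\operatorname{curl}Z_i$ are relatively compact in $W^{-1,1}(\Omega)=(W_0^{1,\infty}(\Omega))^*$. Then $Y_i\cdot Z_i\to Y\cdot Z$ in the sense of distributions.
\item[(c)] {\rm(Chen-Perepelitsa \cite[\S\S5--7]{CP}, building on \cite{LPT,LPS,LW})} Let $\gamma>1$, and let $\nu$ be a probability measure on the union of $\{(\rho,u):\rho>0\}$ and the vacuum. Suppose that $\langle\rho^{\gamma+1}+\rho^{\gamma+\theta}+\rho|u|^3\rangle<\infty$, and that \eqref{comm} holds for all $\psi_1,\psi_2\in C_c(\R)$. Then $\nu$ is a point mass or is concentrated on the vacuum.
\item[(d)] {\rm(Calvez-Carrillo-Hoffmann \cite{CCH})} For $\alpha\in(0,n)$ and $\gamma=\frac{n+\alpha}n$, equality in \eqref{HLS} is attained by a nonzero, bounded, compactly supported, radial function.
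\end{enumerate}
\end{theorem}

In \cite{CP}, statement (c) is formulated for the value of a Young measure at a.e.\ point. Its proof is carried out at a fixed point and uses only the properties listed here.

\section{Construction of the Approximate Solutions}\label{AB}

\begin{proof}[Proof of Lemma \ref{approx}]
Fix $\delta$. We choose the data and $a$ first, then $\eps$, and finally $b$. The constants $C_\delta$ depend on neither $\eps\in(0,1)$ nor $b$.

\smallskip
1. \emph{The data.} Choose $\hat u\in C_c^\infty(0,\infty)$ within $\delta$ of $m_0/\rho_0$ in $L^2(\rho_0\dd x)$. Then choose $0\le\hat\rho\in C_c^\infty(0,\infty)$ of mass $M$ with
\[
\|\hat\rho-\rho_0\|_{L^1(g\,\mathrm dx)\cap L^\gamma}<\delta\big(1+\|\hat u\|_\infty^2+\|\Phi^\delta\|_\infty\big)^{-1}.
\]
Fix $a<\delta$ to the left of both supports. For large $b$, let $\Omega=\{a<|x|<b\}$ and prescribe
\[
\rho(0)=\Big(1-\frac1b\Big)\hat\rho+\frac M{b|\Omega|},\qquad u(0)=\hat u\qquad\text{in }\Omega.
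\]
Since $g(b)/b\to0$, the density $\rho(0)$ satisfies the same inequality as $\hat\rho$ when $b$ is large. By dominated convergence, $J^\delta(\rho_0)\to J(\rho_0)$ as $\delta\to0$. Property (b) follows.

\smallskip
2. \emph{Local existence.} System \eqref{app} is semilinear parabolic. Its nonlinearity is locally Lipschitz from $\{\min\rho>0\}\subset H^1\times H_0^1$ into $L^2$. By \cite[Chapter 3]{Henry} and parabolic regularity, there is a local solution, smooth for $t>0$, and its mass is conserved. It can be continued as long as its $H^1$ norm and $\|\rho^{-1}\|_\infty$ stay bounded. We now estimate it for $t\le1/\delta$.

Since $|F|\le C_\delta$, identity \eqref{KI} gives $K+I+\eps\int_0^t\D\dd t'\le C_\delta$. The one-dimensional Sobolev inequality for $\rho^{\gamma/2}$, together with $A(r)\ge A(a)$, gives $\|\rho\|_\infty^\gamma\le C_\delta(I+\sqrt{I\D})$. Hence
\begin{equation}\label{sup}
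\int_0^t\|\rho\|_\infty^{2\gamma}\dd t'\le\frac{C_\delta}\eps,\qquad\eps\int_0^t\|\rho\|_\infty^2\dd t'\le C_\delta\,\eps^{1-\frac1\gamma}.
\end{equation}

\smallskip
3. \emph{The upper bound.} We use the Riemann invariants, as in \cite{CP2}. The functions $w_\pm=\rho^\theta\pm u$ satisfy
\[
\partial_tw_\pm+\Big(u\pm\theta\rho^\theta-2\eps\frac{\rho_r}\rho\Big)\partial_rw_\pm-\eps\Delta w_\pm=-\eps\theta(\theta+1)\rho^{\theta-2}\rho_r^2-\frac{(n-1)\theta}r\rho^\theta u\pm F.
\]
Let $N(t)=\max_{r,\pm}w_\pm=\max_r(\rho^\theta+|u|)$. Wherever this maximum is attained, $\partial_rw_\pm=0$ and $\partial_r^2w_\pm\le0$. This is clear at an interior point. At an endpoint, $w_+=w_-=N$ and $\partial_rw_+=-\partial_rw_-$. Both functions are maximal there, so both derivatives vanish, and the same conclusion holds.

Thus $N'\le C_\delta(1+\|\rho\|_\infty^\theta N)$ a.e. By \eqref{sup}, $N\le\Lambda$ for a constant $\Lambda=\Lambda(\delta,\eps)$ that does not depend on $b$.

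\smallskip
4. \emph{Continuation.} In this step, constants may depend on all the parameters. By Step 3, the nonlinear terms in \eqref{app} are bounded by $C(1+|\rho_r|+|m_r|)$. Multiplying the equations by $-\Delta\rho$ and $-\Delta m$ gives an $H^1$ bound. Next,
\[
\ddt\int_\Omega\rho^{-2}=6\int_\Omega\rho^{-4}\rho_r(m-\eps\rho_r)\le\frac{3\Lambda^2}{2\eps}\int_\Omega\rho^{-2},
\]
so $\int_\Omega\rho^{-2}\le C$. If $\rho$ has its minimum at $r_0$, the $H^1$ bound gives $\rho(r)^2\le2\rho(r_0)^2+C|r-r_0|$. Therefore $\log(1/\rho(r_0))\le C$, and the solution exists on $[0,1/\delta]$.

\smallskip
5. \emph{The parameters.} The continuity equation gives $\kappa\ddt J^\delta=-\int F(m-\eps\rho_r)$. Adding \eqref{KI}, we obtain
\[
\ddt E^\delta+\eps\D=\eps\int F\rho_r.
\]
Now $(AF)_r=-\kappa A\,(\Delta\Phi^\delta*\rho)$ on $(0,\infty)$, and $AF=0$ at $r=0$. Hence both $\sup|AF|$ and $\int_0^\infty|(AF)_r|\dd r$ are at most $M\|\Delta\Phi^\delta\|_1$. Integrating by parts on $(a,b)$ gives
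\begin{equation}\label{Frho}
\Big|\int F\rho_r\Big|\le3M\|\Delta\Phi^\delta\|_1\|\rho\|_\infty.
\end{equation}
By \eqref{sup}, we can choose $\eps<\delta$, independently of $b$, so small that \eqref{small} and \eqref{energy} hold. Finally, we take $b\ge\max\{\Lambda^3,1/\delta\}$ large enough for Step 1.
\end{proof}

\end{document}
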